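\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\baselineskip=6.5mm

\centerline{\bf Multisoliton solutions and a sharp smoothness criterion}\par
\centerline{\bf for a modified Camassa-Holm equation with linear dispersion}\par
\centerline{\bf on a constant background}\par
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\leftline{\bf ABSTRACT}\par
We construct the $N$-soliton solutions of the modified Camassa-Holm (mCH) equation with a linear dispersion $\gamma u_x$ of either sign on a constant background $u_0$, a problem left open by Matsuno. The solutions are expressed parametrically by four tau-functions and describe bright solitons, dark solitons and breathers. We then determine the exact range of the momentum over all choices of the phases. Measured in a suitable angle variable, the range is an interval whose half-length is the total variation of the sequence of soliton angles, plus one term for each breather. This yields a necessary and sufficient condition on the amplitude parameters for all solutions with these parameters to be smooth, for every $N$. Under the strict form of the condition we also find the exact extreme values of the wave height. In particular, solitons of equal polarity cannot destroy smoothness by colliding, whereas solitons of opposite polarity can. The proofs use one three-term bilinear identity and a classification of the critical points on the compactified space of phases.

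\bigskip
\leftline{\bf I. INTRODUCTION}\par
We consider the modified Camassa-Holm (mCH) equation with linear dispersion
$$m_t+[m(u^2-u_x^2)]_x+\gamma u_x=0,\quad m=u-u_{xx},\eqno(1.1)$$
under the boundary condition $u\to u_0$ as $|x|\to\infty$. Here $\gamma$ is a real constant. Since $-u$ is a solution together with $u$, we take $u_0\ge0$. The equation is an integrable dual of the modified Korteweg-de Vries (mKdV) equation.$^{1-4}$

Its solitons have been studied mainly in two special cases. For $\gamma=0$ and $u_0>0$, Matsuno$^5$ gave a parametric formula for the bright $N$-soliton solution; see also Ivanov and Lyons.$^6$ Later work on this case includes Darboux, Riemann-Hilbert and Fredholm determinant constructions$^{7-9}$ and stability results.$^{10,11}$ For $\gamma>0$ and $u_0=0$, Matsuno$^{12}$ obtained the $N$-soliton solution in terms of four tau-functions, and determinant and algebro-geometric solutions followed.$^{13,14}$

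Two questions were left open. First, Ref.~5 ends with the problem of finding the $N$-soliton solution when $\gamma$ and $u_0$ are both nonzero. Second, a parametric solution is a function of $x$ only if the parametrization can be inverted. References 5 and 12 derive the condition for this when $N=1$, and Ref.~12 points out the difficulty of expressing it through the soliton parameters for general $N$.

The purpose of this paper is to answer both questions. Theorem 2.1 gives the $N$-soliton solution for $\gamma\ne0,-2u_0^2$, and the formula of Ref.~5 is its limit as $\gamma\to0$. Our main results are Theorems 3.1 and 3.2, which give the exact range of the solutions and the exact condition for smoothness. For example, let $\gamma>0$, and assign to the background and to the solitons, in order of increasing speed, the signed angles $\theta_0,\theta_1,\dots,\theta_N$ defined in Sec.~III. Apart from a borderline case, which we also settle, the solution is smooth for all phases if and only if
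$$|\theta_N|+\sum_{j=1}^N|\theta_j-\theta_{j-1}|<{\pi\over2}.\eqno(1.2)$$
To our knowledge, this criterion has not been published even for $u_0=0$.

We use several ideas from earlier work. The reciprocal transformation and the representation by four tau-functions are adapted from Ref.~12, and the three-term identity is that of Hirota and Miwa.$^{15,16}$ Slunyaev and Pelinovsky$^{17}$ and Slunyaev$^{18}$ showed for the mKdV and Gardner equations that the field at the center of a synchronized collision is an alternating sum of amplitudes. Sharp amplitude bounds for finite-gap solutions of the nonlinear Schr\"odinger and mKdV equations are due to Bertola and Tovbis$^{19}$ and Wright,$^{20,21}$ and we borrow the strategy of locating the extrema among the critical points on an isospectral set. Here that set is noncompact and depends on the polarities. The extrema generally lie on its boundary, which is the origin of the total variation in (1.2).

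Section II contains the construction of the solutions. In Sec.~III we determine their range and prove the smoothness criterion. In Sec.~IV we apply the results to one, two and $N$ solitons. Concluding remarks are made in Sec.~V.

\bigskip
\leftline{\bf II. CONSTRUCTION OF MULTISOLITON SOLUTIONS}\par
\leftline{\bf A. Associated system}\par
\medskip
We put
$$\kappa^2=-{\gamma\over2},\qquad\rho=u_0^2-\kappa^2,\qquad b={u_0\over\kappa},\eqno(2.1)$$
and distinguish three cases:
$${\rm(I)}\ \gamma>0;\qquad{\rm(II)}\ -2u_0^2<\gamma<0;\qquad{\rm(III)}\ \gamma<-2u_0^2,\ u_0>0.$$
In case I we take $\kappa={\rm i}\nu$ with $\nu>0$, and otherwise $\kappa>0$. In all cases $\rho\ne0$ and $b^2\ne1$.

The reciprocal transformation $dy=J^{-1}[dx-(u^2-u_x^2)dt]$, $d\tau=dt$, with $J=[\rho/(m^2-\kappa^2)]^{1/2}$, leads to the following associated system for $v=u_x$ and $n=mJ$:
$$u_y=Jv,\qquad v_y=Ju-n,\qquad J_\tau=2vn,\qquad n_\tau=2\kappa^2vJ,\eqno(2.2)$$
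$$x_y=J,\qquad x_\tau=u^2-v^2,\qquad n^2-\kappa^2J^2=\rho.\eqno(2.3)$$
We need only the passage from this system back to (1.1).

\medskip
{\it Lemma 2.1: Let $x,u,v,J,n$ be a real analytic solution of (2.2) and (2.3) on $\mathbb R^2$, with $x-y$ bounded for each $\tau$. If $J>0$ everywhere, then $u$ is a real analytic function of $(x,t)\in\mathbb R^2$, $t=\tau$, which solves (1.1) with $m=n/J$. If $J$ has a zero, then there is no $C^2$ function $U$ such that $u=U(x,\tau)$.}

\medskip
{\it Proof:} If $J>0$, then $(y,\tau)\mapsto(x,t)$ is an analytic diffeomorphism of $\mathbb R^2$, with $\partial_y=J\partial_x$ and $\partial_\tau=\partial_t+(u^2-v^2)\partial_x$. The first two equations in (2.2) give $u_x=v$ and $m=n/J$. The last two give $m_\tau=-2v(m^2-\kappa^2)$. This is (1.1), because $(u^2-u_x^2)_x=2vm$.

Suppose next that $u=U(x,\tau)$ with $U\in C^2$. Then $v=U_x$ on the dense set where $J\ne0$, and hence everywhere. Differentiation by $y$ gives $n=J(U-U_{xx})$. At a zero of $J$ this contradicts $n^2-\kappa^2J^2=\rho\ne0$. \hfill$\Box$

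\medskip
Accordingly, we call a parametric solution {\it smooth} if $J>0$ on $\mathbb R^2$.

\bigskip
\leftline{\bf B. Multisoliton solutions}\par
\medskip
The amplitude parameters are $K$ real numbers $h_1,\dots,h_K$ and $L$ pairs of complex conjugate numbers $h_{K+1},\dots,h_N$, where $N=K+2L$. They are chosen as follows:
$$\begin{array}{ll}
{\rm(I)}&u_0<|h_1|<\dots<|h_K|;\quad h_{K+1},\dots,h_N\ \hbox{distinct and nonreal, with}\ {\rm Re}\,h_j>0;\\
{\rm(II)}&u_0<h_1<\dots<h_N,\quad L=0;\\
{\rm(III)}&u_0>h_1>\dots>h_N>0,\quad L=0.
\end{array}\eqno(2.4)$$
Each pair describes a breather. In case I, the sign of a real $h_j$ is the polarity of the soliton. The wavenumbers are defined by
$$\alpha_j^2={h_j^2-u_0^2\over h_j^2-\kappa^2},\qquad{\rm Re}\,\alpha_j>0.\eqno(2.5)$$
They are distinct. We have $0<\alpha_1<\dots<\alpha_K<1$, and the others form nonreal conjugate pairs. Moreover,
$$1-\alpha_j^2={\rho\over h_j^2-\kappa^2},\qquad u_0^2-\kappa^2\alpha_j^2=h_j^2(1-\alpha_j^2),\eqno(2.6)$$
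so that $\alpha_j^2\ne1,b^2$. Let
$$G(z)=\sum_{\mu\in\{0,1\}^N}\prod_{j}z_j^{\mu_j}\prod_{i<j}A_{ij}^{\mu_i\mu_j},\qquad A_{ij}=\left({\alpha_i-\alpha_j\over\alpha_i+\alpha_j}\right)^2.\eqno(2.7)$$
The four tau-functions are $f_k=G(\omega_{k1}\eta_1,\dots,\omega_{kN}\eta_N)$, $k=0,1,2,3$, where
$$\omega_{0j}={u_0+\kappa\alpha_j\over h_j(1-\alpha_j)},\quad\omega_{1j}={u_0+\kappa\alpha_j\over h_j(1+\alpha_j)},\quad\omega_{2j}={u_0-\kappa\alpha_j\over h_j(1-\alpha_j)},\quad\omega_{3j}={u_0-\kappa\alpha_j\over h_j(1+\alpha_j)},\eqno(2.8)$$
$$\eta_j=\eta_{j0}\exp\left[\alpha_j\{y-2(h_j^2-\kappa^2)\tau\}\right].\eqno(2.9)$$
By (2.6), $\omega_{0j}\omega_{3j}=\omega_{1j}\omega_{2j}=1$. The vector of phases $(\eta_{j0})$ is an arbitrary point of the set $\Omega$ of all $\eta$ such that $\eta_j>0$ for $j\le K$ and the two entries belonging to each pair are nonzero complex conjugates. Then $\eta(y,\tau)\in\Omega$ for all $(y,\tau)$.

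\medskip
{\bf Theorem 2.1:} {\it The tau-functions have no zeros on $\Omega$. The functions
$$u=u_0+{1\over2\kappa}\left(\ln{f_2f_3\over f_0f_1}\right)_\tau,\qquad x=y+u_0^2\tau+\ln{f_1f_3\over f_0f_2},\eqno(2.10)$$
together with
$$J=x_y,\quad n=u_0+\kappa\left(\ln{f_2f_3\over f_0f_1}\right)_y,\quad v=-{1\over2\kappa}(\ln R)_\tau,\quad R={f_0f_3\over f_1f_2},\eqno(2.11)$$
form a real analytic solution of (2.2) and (2.3). The function $x-y-u_0^2\tau$ is bounded, and $(u,v,J,n)\to(u_0,0,1,u_0)$ as $|y|\to\infty$. Thus (2.10) is a parametric representation for the $N$-soliton solution of (1.1).}

\medskip
The theorem will follow from three propositions. We regard $f_k$ and the quantities $R,u,v,J,n$ as rational functions of $\eta$, and introduce the commuting operators
$$S_a:\ \eta_j\mapsto{a-\alpha_j\over a+\alpha_j}\,\eta_j,\qquad D_\lambda=\sum_j{2\alpha_j\over\lambda^2-\alpha_j^2}\,\eta_j{\partial\over\partial\eta_j}.\eqno(2.12)$$
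They satisfy $S_{-a}=S_a^{-1}$, $\partial_aS_a=D_aS_a$ and $D_{-\lambda}=D_\lambda$. Also $\partial_\tau=-\rho D_1$, and $\lambda^2D_\lambda\to2\partial_y$ as $\lambda\to\infty$. The tau-functions are related by
$$f_1=S_1f_0,\qquad f_2=S_bf_0,\qquad f_3=S_1S_bf_0.$$
For $g=G(z)$, with each $z_j$ a nonzero multiple of $\eta_j$, we write $g_a=S_ag$ and $g_{aa'}=S_aS_{a'}g$, and put
$$P_g(\lambda)={g_\lambda\over g}\prod_j(\lambda+\alpha_j),\qquad\Delta(\lambda)=\prod_j(\alpha_j^2-\lambda^2),\qquad\pi_j=\prod_{i\ne j}{\alpha_i-\alpha_j\over\alpha_i+\alpha_j}.\eqno(2.13)$$
Then $P_g$ is a monic polynomial of degree $N$, and its coefficient of $\lambda^{N-1}$ is $\sum_j\alpha_j-2(\ln g)_y$.

\medskip
{\it Proposition 2.1: For $a,a'\notin\{\pm\alpha_j\}$, the following identities hold:
$$P_g(-\alpha_j)=-\pi_jz_jP_g(\alpha_j),\eqno(2.14)$$
$$(\lambda-a)P_{g_a}(\lambda)-(\lambda-a')P_{g_{a'}}(\lambda)=(a'-a){g\,g_{aa'}\over g_ag_{a'}}P_g(\lambda),\eqno(2.15)$$
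$$a-a'+2\left(\ln{g_a\over g_{a'}}\right)_y=(a-a'){g\,g_{aa'}\over g_ag_{a'}},\eqno(2.16)$$
$$1+(\lambda-a)D_\lambda\ln{g_a\over g}={P_g(\lambda)P_{g_a}(-\lambda)\over\Delta(\lambda)}.\eqno(2.17)$$}

{\it Proof:} The polynomial $gP_g$ is obtained from (2.7) by multiplying the $\mu$th term by $\prod_{\mu_i=1}(\lambda-\alpha_i)\prod_{\mu_i=0}(\lambda+\alpha_i)$. Only terms with $\mu_j=1$ survive at $\lambda=-\alpha_j$, and only those with $\mu_j=0$ survive at $\lambda=\alpha_j$. The ratio of corresponding terms is $-\pi_jz_j$, which proves (2.14).

Now let
$$Q(\lambda)=\left[(\lambda-a)g_{a'}g_{a\lambda}-(\lambda-a')g_ag_{a'\lambda}+(a-a')g_{aa'}g_\lambda\right]\prod_j(\lambda+\alpha_j).$$
This is a polynomial in $\lambda$ of degree at most $N$, and $Q(a)=0$. By (2.14), applied to $g_a$, $g_{a'}$ and $g$, each of its three terms satisfies the conditions $Q(-\alpha_j)=-\pi_jz_jQ(\alpha_j)$. We thus have $N+1$ homogeneous linear equations for the coefficients of $Q$. They have only the trivial solution at $z=0$, and hence for small $z$. Since $Q$ is polynomial in $z$, it vanishes identically. This is (2.15), and its coefficient of $\lambda^N$ is (2.16).

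Last, differentiate $Q=0$ by $a'$ at $a'=\lambda$. The result is
$$1+(\lambda-a)D_\lambda\ln{g_{a\lambda}\over g_\lambda}={g_ag_{\lambda\lambda}\over g_\lambda g_{a\lambda}},$$
which becomes (2.17) after applying $S_{-\lambda}$. \hfill$\Box$

\medskip
We abbreviate $P_k=P_{f_k}$ and define the even rational functions of $\lambda$
$$F=1+(\lambda^2-1)D_\lambda\ln{f_1\over f_0},\qquad H=b+(\lambda^2-b^2)D_\lambda\ln{f_2\over f_0},\qquad E=D_\lambda\ln R.\eqno(2.18)$$
By (2.17),
$$F+\lambda=(\lambda+1){P_0(\lambda)P_1(-\lambda)\over\Delta},\qquad H+\lambda=(\lambda+b){P_0(\lambda)P_2(-\lambda)\over\Delta}.\eqno(2.19)$$
Subtracting the same relations with $\lambda$ replaced by $-\lambda$, we obtain
$$2\lambda\Delta=(\lambda+1)P_0(\lambda)P_1(-\lambda)+(\lambda-1)P_0(-\lambda)P_1(\lambda),\eqno(2.20a)$$
$$2\lambda\Delta=(\lambda+b)P_0(\lambda)P_2(-\lambda)+(\lambda-b)P_0(-\lambda)P_2(\lambda).\eqno(2.20b)$$
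Equation (2.20b) also holds with $(P_1,P_3)$ in place of $(P_0,P_2)$.

We shall also use the involution
$$\iota:\ \eta_j\mapsto1/(\pi_j^2\eta_j).\eqno(2.21)$$
The substitution $\mu_j\mapsto1-\mu_j$ in (2.7) shows that $G(z)=G(\iota z)\prod_jz_j\prod_{i<j}A_{ij}$. Hence $\iota$ interchanges $f_0$ with $f_3$ and $f_1$ with $f_2$, up to monomial factors whose ratios are constant. These factors cancel in $R$, and $\iota$ reverses the sign of $D_\lambda$. It follows that $R$, $u$ and
$$\tilde F=F+{\textstyle{1\over2}}(\lambda^2-1)E,\qquad\tilde H=H+{\textstyle{1\over2}}(\lambda^2-b^2)E$$
are even under $\iota$, while $v$ and $E$ are odd.

\medskip
{\it Proposition 2.2: Let $w=u+v$. Then
$$\kappa J+n=(\kappa+u_0)/R,\qquad\kappa J-n=(\kappa-u_0)R,\eqno(2.22)$$
$$w_y=Jw-n,\eqno(2.23)$$
$$(\lambda^2-1)D_\lambda u=2v\tilde F+\kappa(1-b^2)E.\eqno(2.24)$$}

{\it Proof:} The relations (2.22) are (2.16) with $(g,a,a')=(f_2,1,-b)$ and $(f_0,1,b)$, respectively.

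Let $f_-=S_{-1}f_0$ and $F_-=1+(\lambda^2-1)D_\lambda\ln(f_0/f_-)$. By (2.17),
$$F_-+\lambda=(\lambda+1)P_{f_-}(\lambda)P_0(-\lambda)/\Delta.$$
Take (2.15) with $g=f_0$ and $(a,a')=(1,b)$ or $(1,-1)$, and multiply it by $P_0(-\lambda)/\Delta$. With $X=P_0(\lambda)P_0(-\lambda)/\Delta$, this gives
$$H-F=(b-1)RX,\qquad F+F_-={2f_0^2\over f_1f_-}X.$$
By (2.10) and (2.11), $w=u_0+\kappa^{-1}(\ln f_2/f_0)_\tau=\kappa H|_{\lambda=1}$. Hence (2.19) at $\lambda=-1$ yields
$$w-\kappa=\kappa(b-1){f_-f_3\over f_0f_2}.$$
The last three relations imply $(w-\kappa)(F+F_-)=2\kappa(H-F)$. Applying $D_\lambda$ to $w-\kappa$ and eliminating $F_-$, we find
$$(\lambda^2-1)D_\lambda w=(w-\kappa)\left[F+(\lambda^2-1)E-F_-\right]=2w\tilde F-2\kappa\tilde H+\kappa(1-b^2)E.\eqno(2.25)$$
As $\lambda\to\infty$, we have $\tilde F\to J$, $\kappa\tilde H\to n$ and $E\to0$, so that (2.25) reduces to (2.23). The part of (2.25) which is odd under $\iota$ is (2.24). \hfill$\Box$

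\medskip
We compactify $\Omega$ to
$$\overline\Omega=[0,\infty]^K\times(\mathbb C\cup\{\infty\})^L,$$
which is connected and simply connected. A {\it face} of $\overline\Omega$ is obtained by setting some of the $\eta_j$ equal to $0$ or $\infty$, the two members of a pair being treated alike. The remaining indices are called {\it active}. The set $\Omega$ itself counts as a face.

\medskip
{\it Proposition 2.3: The $f_k$ have no zeros on $\Omega$. The functions $R,u,v,J,n$ and $\ln(f_1f_3/f_0f_2)$ extend continuously to $\overline\Omega$. On each face, $R,u,v,J,n$ coincide with the corresponding functions for the active parameters alone, evaluated at
$$\eta_i'=\eta_i\prod_{j:\,\eta_j=\infty}A_{ij}.\eqno(2.26)$$
All these functions except $R$ are real. Moreover, $|R|=1$ in case I and $R>0$ in cases II and III.}

\medskip
{\it Proof:} In cases II and III, all the $\omega_{kj}$ are positive by (2.6), so that $f_k>0$.

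In case I, we have $f_2=\overline{f_0}$ and $f_3=\overline{f_1}$, which gives the assertions on reality. Also $P_2(\lambda)=\overline{P_0(\bar\lambda)}$ wherever $f_0\ne0$. For $\lambda={\rm i}k$ with $k$ real, (2.20b) therefore reads
$$2k\Delta({\rm i}k)=\left(k-{u_0\over\nu}\right)|P_0({\rm i}k)|^2+\left(k+{u_0\over\nu}\right)|P_0(-{\rm i}k)|^2.$$
Using $N+1$ values of $k>u_0/\nu$, we see that the coefficients of $P_0$ are bounded independently of $\eta$. In particular, $|(\ln f_0)_y|\le C$ wherever $f_0\ne0$. Every point of $\Omega$ lies on a curve $(\eta_j{\rm e}^{\alpha_jy})$, along which $f_0\to1$ as $y\to-\infty$. The bound on the logarithmic derivative prevents $f_0$ from vanishing at any finite $y$. The same argument applies to $f_1$.

Near a point of a face, divide $f_k$ by $\omega_{kj}\eta_j$ for every $j$ with $\eta_j=\infty$, and use $1/\eta_j$ as a coordinate for these $j$. The quotient is a polynomial in the local coordinates. On the face it equals a nonzero constant, independent of $k$, times the $k$th tau-function of the active parameters at (2.26). The point (2.26) belongs to the space of phases of these parameters, so the quotient does not vanish. The removed factors cancel in $R$ and contribute only constants to the logarithms in (2.10). This proves the remaining assertions. \hfill$\Box$

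\medskip
{\it Proof of Theorem 2.1:} Reality, analyticity and boundedness follow from Proposition 2.3. So do the boundary values, since $y\to\mp\infty$ corresponds to the points $\eta=0$ and $\eta=\infty$.

The product of the relations (2.22) is the last equation in (2.3). Their $\tau$ derivatives, with $R_\tau=-2\kappa vR$, give $J_\tau=2vn$ and $n_\tau=2\kappa^2vJ$. The definitions of $u$ and $n$ show that $2\kappa^2u_y=n_\tau$, whence $u_y=Jv$. Subtracting this from (2.23), we obtain $v_y=Ju-n$.

Finally, $(u^2-v^2)_y=2vn=x_{\tau y}$, and both $u^2-v^2$ and $x_\tau$ tend to $u_0^2$ as $y\to-\infty$. Hence they are equal. \hfill$\Box$

\bigskip
\leftline{\bf III. RANGE AND SMOOTHNESS OF SOLUTIONS}\par
\leftline{\bf A. Main results}\par
\medskip
We put $h_0=u_0$ and define the angles
$$\theta_j=\arctan{h_j\over\nu}\quad{\rm(I)},\qquad\theta_j={1\over2}\ln\left|{h_j-\kappa\over h_j+\kappa}\right|\quad{\rm(II,\ III)},\qquad j=0,\dots,N.\eqno(3.1)$$
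The principal branch is used, so that ${\rm Re}\,\theta_j>0$ for $j>K$. Let $\phi$ be the continuous real function on $\overline\Omega$ determined by
$$R={\rm e}^{{\rm i}(\phi-\theta_0)}\quad{\rm(I)},\qquad R={\rm e}^{\phi-\theta_0}\quad{\rm(II,\ III)},\qquad\phi|_{\eta=0}=\theta_0.\eqno(3.2)$$
By (2.22),
$$\begin{array}{lll}
{\rm(I)}&J=\cos\phi/\cos\theta_0,&m=\nu\tan\phi,\\
{\rm(II)}&J=\sinh\phi/\sinh\theta_0,&m=-\kappa\coth\phi,\\
{\rm(III)}&J=\cosh\phi/\cosh\theta_0,&m=-\kappa\tanh\phi.
\end{array}\eqno(3.3)$$
We also introduce
$$V_\theta=\sum_{j=1}^K|\theta_j-\theta_{j-1}|+2\sum_{j=K+1}^N{\rm Re}\,\theta_j,\qquad V_h=\sum_{j=1}^K|h_j-h_{j-1}|+2\sum_{j=K+1}^N{\rm Re}\,h_j.\eqno(3.4)$$

{\bf Theorem 3.1:} {\it For any parameters (2.4),
$$\phi(\overline\Omega)=[\theta_K-V_\theta,\ \theta_K+V_\theta].\eqno(3.5)$$
If $J>0$ on $\overline\Omega$, then also
$$u(\overline\Omega)=[h_K-V_h,\ h_K+V_h].\eqno(3.6)$$}

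Since $\Omega$ is dense in $\overline\Omega$, the end points of these intervals are the exact infimum and supremum over all $y$, $\tau$ and phases.

\medskip
{\bf Theorem 3.2:} {\it (I) Let $\gamma>0$ and $\Lambda=|\theta_K|+V_\theta$. The solution (2.10) is smooth for every choice of phases if and only if one of the following holds:

(a) $\Lambda<\pi/2$;

(b) $\Lambda=\pi/2$, and two consecutive members of $h_1,\dots,h_K$ have the same sign.

\noindent In case (a), (3.6) holds and the least uniform bound for $|m|$ is $\nu\tan\Lambda$. If $\Lambda>\pi/2$, then smoothness fails for all phases in a nonempty open set.

(II) Let $-2u_0^2<\gamma<0$. Whatever its phases, the solution is smooth if and only if either $h_N<u_0+\sqrt\rho$, or $h_N=u_0+\sqrt\rho$ and $N\ge2$. In the former case, $u_0\le u\le2h_N-u_0$.

(III) Let $\gamma<-2u_0^2$. Every solution is smooth, and $2h_N-u_0\le u\le u_0$.}

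\bigskip
\leftline{\bf B. Critical points}\par
\medskip
A point of $\Omega$ is critical for $\phi$ precisely when all the partial derivatives $\partial R/\partial\eta_j$ vanish there. For a conjugate pair, these are the two Wirtinger derivatives. By (2.12), this is equivalent to $E=0$ for all $\lambda$.

\medskip
{\it Proposition 3.1: The critical points of $\phi$ in $\Omega$ are the $2^L$ points
$$\eta_j=\epsilon_j\prod_{i\ne j}{\alpha_j+\alpha_i\over\alpha_j-\alpha_i},\eqno(3.7)$$
where $\epsilon_j=(-1)^{K-j}$ for $j\le K$, and the two members of each pair have a common, arbitrary sign $\epsilon_j=\pm1$. At these points,
$$u=(-1)^Ku_0+2\sum_{j=1}^N\epsilon_jh_j,\qquad\phi=(-1)^K\theta_0+2\sum_{j=1}^N\epsilon_j\theta_j.\eqno(3.8)$$
The same statements hold on every face, with the active parameters in place of all the parameters and with $\eta'$ in place of $\eta$.}

\medskip
{\it Proof:} The points (3.7) with arbitrary signs are the fixed points of $\iota$. For $j\le K$, the product in (3.7) has the sign $(-1)^{K-j}$, and the products belonging to a pair are complex conjugates. Thus the fixed points lying in $\Omega$ are exactly those listed. They are critical because $E$ is odd under $\iota$. For the converse and the values (3.8), we fix a point of $\Omega$ at which $E\equiv0$ and proceed in four steps.

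\smallskip
{\it Step 1: Symmetry of the polynomials.} We first show that $P_0$ and $P_1$ are coprime. By (2.20a), a common zero $\lambda_0$ belongs to $\{0,\pm\alpha_j\}$. By (2.14), $-\lambda_0$ is then a common zero as well. The right-hand side of (2.20a) would have a double zero at $\lambda_0$, whereas all the zeros of $\lambda\Delta$ are simple.

The condition $E\equiv0$ means $D_\lambda\ln(f_2/f_0)=D_\lambda\ln(f_3/f_1)$. By (2.17), this is $P_0(\lambda)P_2(-\lambda)=P_1(\lambda)P_3(-\lambda)$. Coprimality now gives
$$P_2(-\lambda)=(-1)^NP_1(\lambda),\qquad P_3(-\lambda)=(-1)^NP_0(\lambda).\eqno(3.9)$$

Two instances of (2.15) are
$$(\lambda-1)P_1-(\lambda-b)P_2=(b-1)RP_0,\qquad(\lambda+1)P_0-(\lambda-b)P_3=(b+1)R^{-1}P_1.$$
If $P_1(\alpha_j)=0$, then $P_2(\alpha_j)=0$ by (2.14) and (3.9), and the first relation gives $P_0(\alpha_j)=0$. Likewise, $P_0(\alpha_j)=0$ implies $P_1(\alpha_j)=0$ by the second relation. Both contradict coprimality. In view of (2.14), neither $P_0$ nor $P_1$ vanishes at $\pm\alpha_j$. By (2.19), $F$ has a simple pole at every $\alpha_j$.

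\smallskip
{\it Step 2: Factorization.} It follows from (2.19) and (3.9) that
$$(F^2-\lambda^2)(b^2-\lambda^2)=(H^2-\lambda^2)(1-\lambda^2).$$
We introduce the variable $h$ by $\lambda^2=(h^2-u_0^2)/(h^2-\kappa^2)$, so that $F$ and $H$ become even rational functions of $h$. The above relation then reads $h^2F^2-\kappa^2H^2=h^2-u_0^2$. Equivalently, the function $M(h)=hF-\kappa H$ satisfies
$$M(h)M(-h)=u_0^2-h^2.\eqno(3.10)$$

The only possible finite poles of $M$ are simple ones at $\pm h_j$. The point $h=\infty$ corresponds to $\lambda^2=1$, where $F=1$ and $\kappa H=u+v$. Since $E\equiv0$ implies $v=0$, we have
$$M(h)=h-u+O(1/h)\qquad(h\to\infty).\eqno(3.11)$$
By Step 1, $M(h)-M(-h)=2hF$ has a pole at $h_j$. Hence $M$ has a pole at $-\epsilon_jh_j$ for some sign $\epsilon_j$, and by (3.10) it has a zero at $\epsilon_jh_j$. Consequently,
$$M(h)=(h-\beta)\prod_{j=1}^N{h-\epsilon_jh_j\over h+\epsilon_jh_j}\eqno(3.12)$$
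for some constant $\beta$. The point $h=0$ corresponds to $\lambda^2=b^2$, where $H=b$. Thus $M(0)=-u_0$, and $\beta=(-1)^Nu_0=(-1)^Ku_0$.

\smallskip
{\it Step 3: Position and values.} Since $M(\epsilon_jh_j)=0$ while $F$ has a pole there, (2.19), (3.9) and (2.14) give
$$\epsilon_jh_j=\lim_{\lambda\to\alpha_j}{\kappa(H+\lambda)\over F+\lambda}=(-1)^N{(u_0+\kappa\alpha_j)P_1(\alpha_j)\over(1+\alpha_j)P_1(-\alpha_j)}={(-1)^{N+1}h_j\over\pi_j\eta_j}.$$
This is (3.7). Comparison of (3.11) with (3.12) gives the value of $u$ in (3.8).

The point $h=\kappa$ corresponds to $\lambda=\infty$, where $F=J$ and $\kappa H=n$ because $E\equiv0$. By (2.22),
$$(\kappa-u_0)R=M(\kappa)=\left(\kappa-(-1)^Ku_0\right)\prod_{j=1}^N{\kappa-\epsilon_jh_j\over\kappa+\epsilon_jh_j}.\eqno(3.13)$$
In cases II and III, the logarithm of the modulus of (3.13) gives the value of $\phi$ in (3.8). In case I, we have $(\kappa-h_j)/(\kappa+h_j)={\rm e}^{2{\rm i}\theta_j}$ and $\kappa\mp u_0={\rm i}\sqrt\rho\,{\rm e}^{\pm{\rm i}\theta_0}$. Hence (3.13) gives that value modulo $2\pi$. By Proposition 2.3, all these conclusions hold on every face.

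\smallskip
{\it Step 4: The branch in case I.} We deform the parameters with $\nu$ fixed. First decrease $u_0$ to $0$ with the $\alpha_j$ fixed, letting $h_j$ be the continuous root of $h_j^2=(u_0^2+\nu^2\alpha_j^2)/(1-\alpha_j^2)$. Then replace $\alpha_j$ by $s\alpha_j$ and decrease $s$ from $1$ to $0$. For $s>0$, the parameters continue to satisfy (2.4). The critical points on all faces depend only on the ratios $\alpha_i/\alpha_j$ and on the signs $\epsilon_j$, so they do not move.

During the second stage, $h_j=\sigma_j\nu s\alpha_j/\sqrt{1-s^2\alpha_j^2}$ with fixed signs $\sigma_j$. Therefore $\omega_{0j},\omega_{1j}\to{\rm i}\sigma_j$ and $\omega_{2j},\omega_{3j}\to-{\rm i}\sigma_j$ as $s\to0$. Each limiting tau-function is the corresponding one at $s=1$ composed with a rescaling of the $\eta_j$ that preserves $\Omega$. It therefore has no zeros, and the same is true on the faces. Thus $R$ and $\phi$ are jointly continuous on $\overline\Omega$ along the whole deformation, including $s=0$.

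At $s=0$ we have $R\equiv1$, $\phi\equiv0$ and $\theta_j=0$ for all $j$. At each critical point, the difference between the two sides of the second formula in (3.8) is continuous, belongs to $2\pi\mathbb Z$, and vanishes at $s=0$. Hence it vanishes throughout. \hfill$\Box$

\bigskip
\leftline{\bf C. Proofs of the main results}\par
\medskip
{\it Proof of Theorem 3.1:} Each extremum of $\phi$ on the compact set $\overline\Omega$ is attained at a point of some face, and this point is critical for the restriction to that face. Suppose that the active real indices of the face are $j_1>j_2>\dots>j_l$. By (3.8), these indices and the background contribute
$$2\theta_{j_1}-2\theta_{j_2}+\dots+(-1)^{l-1}2\theta_{j_l}+(-1)^l\theta_0=\theta_K+\sum_{j=1}^K\delta_j(\theta_j-\theta_{j-1})\eqno(3.14)$$
to the critical value. Here $\delta_j=1$ if an odd number of the indices $j_1,\dots,j_l$ are $\ge j$, and $\delta_j=-1$ otherwise.

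As the active set runs through the subsets of $\{1,\dots,K\}$, the vector $\delta$ runs through all of $\{\pm1\}^K$. Independently of this, each conjugate pair contributes $\pm4\,{\rm Re}\,\theta_j$ if it is active, and $0$ if it is not. The largest and smallest critical values are therefore $\theta_K\pm V_\theta$. Since $\overline\Omega$ is connected, (3.5) follows.

Now let $J>0$ on $\overline\Omega$. At a critical point of $u$ on a face, we have $D_\lambda u\equiv0$. In particular $u_y=Jv=0$, so that $v=0$. Then (2.24) gives $E\equiv0$, and the point is one of those in Proposition 3.1. The preceding argument, with $h_j$ in place of $\theta_j$, proves (3.6). \hfill$\Box$

\medskip
{\it Proof of Theorem 3.2:} (I) By (3.5), $\max|\phi|=\Lambda$. If $\Lambda<\pi/2$, then $J>0$ on $\overline\Omega$ by (3.3), and the bounds follow from Theorem 3.1.

If $\Lambda>\pi/2$, then $|\phi|$ takes values slightly above $\pi/2$, so that $J<0$ on a nonempty open subset of $\Omega$. Any solution whose phases lie in this subset has $J<0$ at $y=\tau=0$.

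If $\Lambda=\pi/2$, then $J$ vanishes somewhere in $\Omega$ if and only if $|\phi|=\Lambda$ at a critical point in $\Omega$. The critical values in $\Omega$ correspond to $\delta_j=(-1)^{K-j}$ in (3.14), with arbitrary signs for the pairs. One of them has modulus $\Lambda$ precisely when all the terms $(-1)^{K-j}(\theta_j-\theta_{j-1})$ have the sign of $\theta_K$. Since $|\theta_j|>|\theta_{j-1}|$, the difference $\theta_j-\theta_{j-1}$ has the sign of $h_j$. The condition therefore says that the signs of $h_1,\dots,h_K$ alternate. This proves (I).

(II) Here $\theta_0<\theta_1<\dots<\theta_N<0$, and (3.5) is the interval $[\theta_0,2\theta_N-\theta_0]$. By (3.3), $J>0$ means $\phi<0$. By (3.1), the number $2\theta_N-\theta_0$ has the sign of $(h_N-u_0)^2-\rho$. This proves smoothness for $h_N<u_0+\sqrt\rho$, and (3.6) gives the bounds on $u$.

If $h_N=u_0+\sqrt\rho$, then the maximum of $\phi$ is $0$. The only critical value in $\Omega$ equals this maximum when $N=1$, and is smaller when $N\ge2$ because $\delta_{N-1}=-1$. For $N=1$ the solution passes through every point of $\Omega$, so it is not smooth.

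If $h_N>u_0+\sqrt\rho$, let $\tau\to-\infty$ along the line $\eta_N=1$. Then $\eta_j\to0$ for $j<N$, and $\phi\to2\theta_N-\theta_0>0$, whatever the phases. Hence $J$ takes negative values.

(III) By (3.3), $J>0$ on $\overline\Omega$. The sequence $h_0,\dots,h_N$ is decreasing, so that (3.6) is the interval $[2h_N-u_0,u_0]$. \hfill$\Box$

\bigskip
\leftline{\bf IV. PROPERTIES OF SOLUTIONS}\par
\leftline{\bf A. One-soliton solution}\par
\medskip
Let $N=1$, $h=h_1$, $\alpha=\alpha_1$ and $\eta_1={\rm e}^\xi$. With $C=h(1-\alpha^2)\cosh\xi+u_0$, we have $R=(C+\kappa\alpha^2)/(C-\kappa\alpha^2)$, and
$$u=u_0+{2\rho\alpha^2(h\cosh\xi+u_0)\over C^2-\kappa^2\alpha^4}.\eqno(4.1)$$
By (3.8) and (2.9), the signed amplitude $A=u|_{\xi=0}-u_0$ and the velocity in the $(x,t)$ plane are
$$A=2(h-u_0),\qquad c=u_0^2+2h^2+\gamma.\eqno(4.2)$$
At $\xi=0$, (2.22) and (3.13) give $J=[\rho-(h-u_0)^2]/(h^2-\kappa^2)$. In cases I and II, the soliton is therefore smooth if and only if
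$$|A|<2\sqrt{u_0^2+\gamma/2}.\eqno(4.3)$$
It is bright for $h>u_0$. It is dark for $h<-u_0$, and by (4.3) smooth solitons of this kind exist exactly when $\gamma>6u_0^2$. In case III all solitons are dark and smooth, with $-2u_0<A<0$.

\bigskip
\leftline{\bf B. Two-soliton and breather solutions}\par
\medskip
Let $N=2$ and $\gamma>0$. Since $h_1^2\ne h_2^2$, the map $(y,\tau)\mapsto\eta$ is onto $\Omega$, both for two real parameters and for a conjugate pair. Theorem 3.2 is then a criterion for each individual solution, with
$$\Lambda=\left\{\begin{array}{ll}
|2\theta_2-\theta_0|&\hbox{(equal polarities)},\\
2|\theta_1|+2|\theta_2|-\theta_0\,{\rm sgn}\,h_1&\hbox{(opposite polarities)},\\
\theta_0+4\,{\rm Re}\,\theta_1&\hbox{(breather)}.
\end{array}\right.\eqno(4.4)$$
In the first line, $\Lambda$ is the same as for the faster soliton alone.

In the second line, $\Lambda$ can exceed $\pi/2$ although both solitons satisfy (4.3). An example is $(\theta_0,\theta_1,\theta_2)=(\pi/24,-\pi/8,\pi/6)$. In that situation $J>0$ on the boundary of $\overline\Omega$, and the curve $y\mapsto\eta(y,\tau)$ leaves every compact subset of $\Omega$ as $|\tau|\to\infty$. The solution is thus smooth for large negative $t$, breaks at a finite time during the collision, and is smooth again for large positive $t$.

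\bigskip
\leftline{\bf C. {\it N}-soliton solution}\par
\medskip
For $\gamma>0$ and $K\ge1$, the quantity in Theorem 3.2 can be written as
$$\Lambda=2\,{\sum_j}'|\theta_j|-\theta_0\,{\rm sgn}\,h_1+2\sum_{j=K+1}^N{\rm Re}\,\theta_j.\eqno(4.5)$$
The primed sum is over $j=K$ and those $j<K$ for which $h_jh_{j+1}<0$. Thus, when the solitons are listed by speed, only the fastest member of each run of equal polarity contributes. In particular, any number of smooth solitons of one polarity form a smooth solution.

With mixed polarities, smoothness is not a pairwise property. For
$$(\theta_0,\theta_1,\theta_2,\theta_3)=(0.02,\ 0.32,\ -0.34,\ 0.36),$$
each of the three two-soliton solutions has $\Lambda\le1.42<\pi/2$, while the three-soliton solution has $\Lambda=2.02$.

The large time behavior for $L=0$ follows from Proposition 2.3. Let $c_j$ be the velocity (4.2) of the $j$th soliton, and keep $\eta_j$ fixed. As $t\to\pm\infty$, $\eta_i$ tends to $\infty$ if $\pm(c_j-c_i)>0$, and to $0$ otherwise. The solution therefore approaches the $j$th one-soliton solution. Each $\eta_i=\infty$ multiplies $\eta_j$ by $A_{ij}$ and adds $2\ln[(1-\alpha_i)/(1+\alpha_i)]$ to $x$. Hence the phase shift is
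$$\Delta_j=-\sum_{i\ne j}{\rm sgn}(c_j-c_i)\left[{1\over\alpha_j}\ln A_{ij}+2\ln{1+\alpha_i\over1-\alpha_i}\right].\eqno(4.6)$$
It has the form found in Refs.~5 and 12, and does not depend on the polarities.

\bigskip
\leftline{\bf V. CONCLUDING REMARKS}\par
\medskip
We have obtained the multisoliton solutions of (1.1) on a constant background, their exact range, and the exact condition for smoothness for all phases. The two known families are special cases. For $u_0=0$ and $\gamma>0$, (2.10) is the solution of Ref.~12, and $\theta_j=\pm\arcsin\alpha_j$ for the real parameters. Theorem 3.2 then supplies the condition on the parameters that was missing there.

Next, let $\gamma\to0$ from below with $u_0>0$ and the $h_j$ fixed. Then $f_0$ and $f_2$ tend to a common limit $f$, and $f_1$ and $f_3$ to a common limit $f'$. Since $\omega_{2j}/\omega_{0j}=\omega_{3j}/\omega_{1j}=1-2\kappa\alpha_j/u_0+O(\kappa^2)$, (2.10) becomes
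$$u=u_0-u_0^{-1}(\ln ff')_{\tau y},\qquad x=y+u_0^2\tau+2\ln(f'/f).$$
After rescaling $y$ by $u_0$, this is Theorem 2.1 of Ref.~5. The threshold in case II becomes $h_N=2u_0$, that is, $\alpha_N=\sqrt3/2$, as stated there.

The results also apply to the Camassa-Holm equation with both quadratic and cubic nonlinearities.$^{22}$ If we put $u=u_0+U$, $m=u_0+W$ and $\zeta=x-u_0^2t$, then (1.1) takes the form
$$W_t+[W(U^2-U_\zeta^2)]_\zeta+2u_0(UW_\zeta+2U_\zeta W)+2\rho U_\zeta=0,\quad W=U-U_{\zeta\zeta}.\eqno(5.1)$$
Theorems 2.1, 3.1 and 3.2 thus describe multisolitons of (5.1) that decay at infinity.

Some questions remain. For $\gamma>0$ and $N\ge3$, our criterion concerns all phases simultaneously. When it fails, a particular solution may still avoid the set where $J\le0$, and we have not characterized such phases. We have also left aside the degenerate value $\gamma=-2u_0^2$ and the stability of the new solutions.

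\bigskip
\leftline{\bf REFERENCES}\par
\begin{enumerate}
\item A.S. Fokas, The Korteweg-de Vries equation and beyond, Acta Appl. Math. {\bf39}, 295-305 (1995).
\item B. Fuchssteiner, Some tricks from the symmetry-toolbox for nonlinear equations: Generalizations of the Camassa-Holm equation, Physica D {\bf95}, 229-243 (1996).
\item P.J. Olver and P. Rosenau, Tri-Hamiltonian duality between solitons and solitary-wave solutions having compact support, Phys. Rev. E {\bf53}, 1900-1906 (1996).
\item Z. Qiao, A new integrable equation with cuspons and W/M-shape-peaks solitons, J. Math. Phys. {\bf47}, 112701 (2006).
\item Y. Matsuno, B\"acklund transformation and smooth multisoliton solutions for a modified Camassa-Holm equation with cubic nonlinearity, J. Math. Phys. {\bf54}, 051504 (2013); arXiv:1302.0107.
\item R.I. Ivanov and T. Lyons, Dark solitons of the Qiao's hierarchy, J. Math. Phys. {\bf53}, 123701 (2012).
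\item B. Xia, R. Zhou and Z. Qiao, Darboux transformation and multi-soliton solutions of the Camassa-Holm equation and modified Camassa-Holm equation, arXiv:1506.08639.
\item A. Boutet de Monvel, I. Karpenko and D. Shepelsky, A Riemann-Hilbert approach to the modified Camassa-Holm equation with nonzero boundary conditions, arXiv:1911.07263.
\item D. Dai and H.-H. Sheng, Fredholm determinant solutions to the modified KP hierarchy and 2D Toda lattice: isospectral and non-isospectral reductions, arXiv:2609.37421.
\item X. Deng, S. Lafortune and Z. Liu, Stability of 2-soliton solutions for the modified Camassa-Holm equation with cubic nonlinearity, arXiv:2506.07791.
\item Z. Lu, F. Tang and S.-F. Tian, Stability of $N$-soliton solutions for the modified Camassa-Holm equation, arXiv:2606.01618.
\item Y. Matsuno, Smooth and singular multisoliton solutions of a modified Camassa-Holm equation with cubic nonlinearity and linear dispersion, J. Phys. A: Math. Theor. {\bf47}, 125203 (2014); arXiv:1310.4011.
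\item H.-H. Sheng, G.-F. Yu and B.-F. Feng, An integrable semi-discretization of the modified Camassa-Holm equation with linear dispersion term, arXiv:2110.15876.
\item E. Fan, G. Li and Y. Yang, Riemann-Hilbert approach to the algebro-geometric solution of the modified Camassa-Holm equation with linear dispersion term, arXiv:2503.01267.
\item R. Hirota, Discrete analogue of a generalized Toda equation, J. Phys. Soc. Jpn. {\bf50}, 3785-3791 (1981).
\item T. Miwa, On Hirota's difference equations, Proc. Japan Acad. A {\bf58}, 9-12 (1982).
\item A.V. Slunyaev and E.N. Pelinovsky, Role of multiple soliton interactions in the generation of rogue waves: The modified Korteweg-de Vries framework, Phys. Rev. Lett. {\bf117}, 214501 (2016).
\item A. Slunyaev, On the optimal focusing of solitons and breathers in long wave models, arXiv:1808.09766.
\item M. Bertola and A. Tovbis, Maximal amplitudes of finite-gap solutions for the focusing nonlinear Schr\"odinger equation, Commun. Math. Phys. {\bf354}, 525-547 (2017).
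\item O.C. Wright, Sharp upper bound for amplitudes of hyperelliptic solutions of the focusing nonlinear Schr\"odinger equation, Nonlinearity {\bf32}, 1929 (2019).
\item O.C. Wright, Sharp upper bound for amplitudes of finite-gap solutions of the modified Korteweg-de Vries equation, arXiv:2607.01348.
\item X. Liu, Z. Qiao and Z. Yin, On the Cauchy problem for a generalized Camassa-Holm equation with both quadratic and cubic nonlinearity, arXiv:1304.2577.
\end{enumerate}

\end{document}
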